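\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\barq{{\bar{\mathbb{Q}}}}
\newcommand\PP{{\mathbb P}}
\newcommand\K{{\mathbb K}}
\newcommand\LL{{\mathbb L}}
\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\XX{{\mathcal X}}
\newcommand\YY{{\mathcal Y}}
\newcommand\norm{{\mathcal N}}
\newcommand\h{{\mathrm h}}
\newcommand\ord{\mathrm{ord}}
\newcommand\cond{\mathrm{cond}}
\newcommand\gerd{{\mathfrak d}}
\newcommand\ue{{\underline e}}

\title{Chevalley-Weil Towers and the Error Term\\ in Vojta's Height Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

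\maketitle

\begin{abstract}
Vojta's conjecture compares the canonical height of an algebraic point on a curve with its logarithmic discriminant. We show that every $abc$-triple, over any number field, gives a point on any prescribed hyperelliptic curve, and that the excess of the height over the discriminant and conductor survives up to a logarithmic loss. Hence Vojta's conjecture for one such curve is equivalent to the uniform $abc$-conjecture, with the same exponent in the error term. Unconditionally, every hyperelliptic curve has infinitely many algebraic points whose canonical height~$h$ exceeds the logarithmic discriminant by $h^{1/2-o(1)}$.
\end{abstract}

{\footnotesize
\tableofcontents}

\section{Introduction}

An \'etale covering of projective curves preserves the canonical class and, by the theorem of Chevalley and Weil, changes the logarithmic discriminant of a point by a bounded amount. Thus the difference
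$$
\Delta_\CC(P)=\h_{K_\CC}(P)-\partial(P)
$$
between the canonical height and the logarithmic root discriminant of a point $P\in\CC(\barq)$ is, up to $O(1)$, an invariant of \'etale coverings. We call it the \textsl{excess} of~$P$. Bilu, Strambi and Surroca~\cite{BSS} made the Chevalley-Weil bound explicit, with a view to moving effective Diophantine statements from one curve to another. In this article we ask how much can be moved to a single curve, and at what cost.

Let us fix the notation; the details are in Section~\ref{sprel}. A \textsl{curve} is a smooth irreducible projective curve over~$\barq$, and hyperelliptic curves have genus at least~$2$. A \textsl{pair} $(\XX,D)$ is a curve with a reduced, possibly empty, divisor. On each curve we fix an ample height $\h_\XX\ge 4$. For $x\in\XX(\barq)\smallsetminus D$ put
$$
\Delta_{\XX,D}(x)=\h_{K_\XX+D}(x)-\partial(x)-\cond_D(x),
$$
where the conductor $\cond_D(x)$ counts, without multiplicity, the primes at which~$x$ meets~$D$. For the pair $(\PP^1,\{0,1,\infty\})$ we write simply
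$$
\Delta(t)=\h(t)-\partial(t)-\cond(t).
$$
If $a+b=c$ are coprime positive integers, then $\Delta(a/c)=\log c-\log\mathrm{rad}(abc)$.

\textsl{Vojta's conjecture} \cite{Vo87,Vo98} for $(\XX,D)$ predicts that for every $\varepsilon>0$
\begin{equation}
\label{evojta}
\Delta_{\XX,D}(x)\le\varepsilon\h_\XX(x)+O_\varepsilon(1).
\end{equation}
In its \textsl{uniform version} the constant is the same for all algebraic points. In the \textsl{bounded degree version} it may depend on the degree of~$x$. The uniform version for $(\PP^1,\{0,1,\infty\})$ is the uniform $abc$-conjecture of Granville and Stark~\cite{GS00}. A proof of the bounded degree version has recently been announced by OpenAI, as reported in~\cite[Section~1]{Me26}; we make no use of it. The uniform version is, to our knowledge, open.

Elkies~\cite{El91} and van Frankenhuysen~\cite{vF02} used Belyi maps to deduce height bounds on all curves from the $abc$-conjecture. In our terms, the excess of a point on any curve can be moved to $(\PP^1,\{0,1,\infty\})$ with bounded loss. Our principal result is a converse.

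Following Bogomolov and Tschinkel~\cite{BT02,BT05}, say that a curve~$\CC$ \textsl{lies over} a curve~$\CC'$ if some finite \'etale covering of~$\CC$ dominates~$\CC'$. We denote by~$\FF$ the Fermat curve $X^8+Y^8=Z^8$. Every hyperelliptic curve lies over~$\FF$ (Proposition~\ref{pover}).

\begin{theorem}[transfer theorem]
\label{ttrans}
Let~$\CC$ be a hyperelliptic curve or, more generally, a curve lying over~$\FF$. Let $(\XX,D)$ be any pair. There exists $c\ge1$ such that for every $x\in\XX(\barq)\smallsetminus D$ of height $h=\h_\XX(x)\ge c$ one can find $P\in\CC(\barq)$ with
$$
\Delta_\CC(P)\ge\Delta_{\XX,D}(x)-c\log h,\qquad
c^{-1}h\log h\le\h_\CC(P)\le c\,h\log h,\qquad
\deg P\le c\,h^4\deg x.
$$
The constant~$c$ does not depend on the degree of~$x$.
\end{theorem}

The conductor has disappeared on the side of~$\CC$: it has been converted into discriminant, almost without loss. Here is an unconditional consequence.

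\begin{theorem}
\label{tlow}
Let~$\CC$ be as in Theorem~\ref{ttrans}. There exist $c>0$ and points $P\in\CC(\barq)$ of arbitrarily large height such that
$$
\h_{K_\CC}(P)\ge\partial(P)+c\,\frac{\h_{K_\CC}(P)^{1/2}}{\bigl(\log\h_{K_\CC}(P)\bigr)^{3/2}}.
$$
\end{theorem}

The height $\h_{K_\CC}$ is well defined up to $O(1)$, so this excess does not come from a choice of normalization.

Let $\theta(\XX,D)$ be the infimum of the real $\theta\ge0$ for which $\Delta_{\XX,D}/\h_\XX^\theta$ is bounded from above on ${\XX(\barq)\smallsetminus D}$. Write $\theta(\CC)$ when the divisor is empty, and $\theta_{abc}$ for the pair $(\PP^1,\{0,1,\infty\})$.

\begin{theorem}
\label{tequiv}
Let~$\CC$ be as in Theorem~\ref{ttrans}.
\begin{enumerate}
\item
\label{ieq}
The following statements are equivalent:
\begin{enumerate}
\item the uniform Vojta conjecture for the single projective curve~$\CC$;
\item the uniform $abc$-conjecture;
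\item the uniform Vojta conjecture for all pairs $(\XX,D)$.
\end{enumerate}
The same is true of the bounded degree versions.
\item
\label{itheta}
We have $\theta(\CC)=\theta_{abc}\ge1/2$, and $\theta(\XX,D)\le\theta(\CC)$ for every pair $(\XX,D)$.
\end{enumerate}
\end{theorem}

All these theorems come from an explicit statement about the Fermat curve. Since $K_\FF=\OO(5)$, we may put $\Delta_\FF(Q)=5\h(Q)-\partial(Q)$, where $\h(Q)$ is the usual projective height.

\begin{theorem}
\label{tferm}
Let $\lambda\ge2$ be a power of~$2$, and let~$t$ be an algebraic number with $\h(t)\ge10\lambda$. Then there exists $Q\in\FF(\barq)$ such that
$$
\Delta_\FF(Q)\ge\Delta(t)-2^{-\lambda}\h(t)-16\lambda,\qquad
\bigl|8\h(Q)-\lambda\h(t)\bigr|\le4\lambda^2,\qquad
\deg Q\le4^{\lambda+3}\deg t.
$$
\end{theorem}

\begin{remark}
\label{rprev}
Moret-Bailly~\cite{MB90} proved that a height bound linear in the logarithmic discriminant on one suitable curve implies the $abc$-conjecture with \textsl{some} exponent. Surroca~\cite{Su07} obtained a result of this kind for integral points. These arguments do not give the exponent $1+\varepsilon$. Vojta \cite{Vo87,Vo98} obtained that exponent by extracting roots of high order, but then the conjecture is needed for an infinite family, such as the Fermat curves of all degrees.

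Bogomolov and Tschinkel~\cite{BT02,BT05} proposed to combine unramified correspondences with the Chevalley-Weil theorem. They showed how to raise ramification orders step by step, starting from a hyperelliptic curve; see also Bogomolov and Qian~\cite{BQ16}. Buonerba~\cite{Bu26} has now proved that every Galois covering of~$\PP^1$ of genus at least~$2$ lies over every curve. So our theorems apply to all these coverings. Item~\ref{ieq} of Theorem~\ref{tequiv}, which we have not seen stated, could also be deduced by combining these domination results with Vojta's argument. The other assertions require uniformity in the degree of the Fermat curve, and this is the new point of the present article.

Theorem~\ref{tlow} is an analogue, for projective curves, of the lower bound of Stewart and Tijdeman~\cite{ST86} for $abc$-triples, which we use in the proof.
\end{remark}

Let us describe the method. Extracting $n$-th roots of~$t$ and $1-t$ converts the conductor into discriminant, at a cost of about $3\h(t)/n$. We therefore need~$n$ to be about as large as $\h(t)$, and must then descend from the Fermat curve of degree~$n$ to a fixed curve. A descent that halves~$n$ and multiplies the height by a constant at each step would multiply the height by a power of~$n$. We use a chain of Landen transformations to replace~$n$ by $2\sqrt n$ while only doubling the height. In the end the height is multiplied by $O(\log n)$. The coverings involved have degree a power of~$n$, so a general Chevalley-Weil bound, polynomial in the degree, would be too weak. We follow the discriminant through the tower one quadratic extension at a time, and lose only $O(\log n)$.

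\begin{remark}
We neither prove nor disprove the uniform Vojta conjecture. We have also not been able to treat an arbitrary curve~$\CC$ of genus at least~$2$. Our theorems would extend to all of them if every such curve lay over~$\FF$. This is part of an open question of Bogomolov and Tschinkel~\cite{BT02}.
\end{remark}

\section{Preliminaries}
\label{sprel}

For a finite place~$v$ of a number field~$\K$ we denote by $\ord_v$ the normalized valuation and by $\norm v$ the absolute norm, and we put
$$
\ell(v)=\frac{\log\norm v}{[\K:\Q]}.
$$
We call~$v$ \textsl{odd} if it does not lie above~$2$. Constants implied by $O(\cdot)$ may depend on the curves, maps and heights in question, but never on a point or on its degree.

\paragraph{Heights}
We denote by~$\h$ the absolute logarithmic Weil height. For $t\in\K\smallsetminus\{0,1\}$ we have
\begin{equation}
\label{ehei}
\h(1/t)=\h(t),\qquad|\h(1-t)-\h(t)|\le\log2,\qquad\sum_v\max\{\ord_vt,0\}\,\ell(v)\le\h(t).
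\end{equation}
The height attached to a divisor class on a curve is additive and functorial up to $O(1)$. Any two ample heights on a curve that are bounded below by~$1$ have bounded ratio.

\paragraph{Logarithmic discriminant}
Put $\partial(\K)=[\K:\Q]^{-1}\log|\mathrm{disc}\,\K|$. Let $\LL/\K$ be an extension with different~$\gerd$, and let~$e_w$ be the ramification index over~$\K$ of a place~$w$ of~$\LL$. We use the classical relations
\begin{gather}
\label{edif}
\partial(\LL)-\partial(\K)=\sum_w\ord_w(\gerd)\,\ell(w),\qquad
\partial(\K\K')\le\partial(\K)+\partial(\K'),\\
\label{edehen}
e_w-1\le\ord_w(\gerd)\le e_w-1+\ord_w(e_w).
\end{gather}

\paragraph{Sets of places}
For a finite set~$T$ of finite places of~$\K$ put $\ell(T)=\sum_{v\in T}\ell(v)$. Let $T_\LL$ be the set of places of~$\LL$ above~$T$. Since $\ell(v)=\sum_{w\mid v}e_w\ell(w)$, the lower bound in~\eqref{edehen} gives
\begin{equation}
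\label{emono}
\ell(T_\LL)\le\ell(T),\qquad\partial(\K)+\ell(T)\le\partial(\LL)+\ell(T_\LL).
\end{equation}
The places above a rational prime~$p$ contribute at most $\log p$ to $\ell(T)$.

\paragraph{Discriminant and conductor of a point}
Given a pair $(\XX,D)$, choose a number field~$k$ of definition and a projective model of~$\XX$ over~$\OO_k$. For $x\in\XX(\barq)\smallsetminus D$ we put
$$
\deg x=[k(x):\Q],\qquad\partial(x)=\partial\bigl(k(x)\bigr),\qquad\cond_D(x)=\ell(T),
$$
where~$T$ is the set of finite places of $k(x)$ at which the reduction of~$x$ lies in the closure of~$D$. Two models agree outside finitely many primes. Together with~\eqref{edif} and~\eqref{emono}, this shows that other choices change $\partial(x)$ and $\cond_D(x)$ by $O(1)$, and $\deg x$ by a bounded factor. The conductor is at most the sum of the finite local heights, up to $O(1)$, whence
\begin{equation}
\label{econd}
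\cond_D(x)\le\h_D(x)+O(1).
\end{equation}
For~$\FF$ and for $(\PP^1,\{0,1,\infty\})$ we take $k=\Q$ and the obvious models. Thus $\cond(t)=\ell(T)$, where~$T$ is the set of finite places of $\Q(t)$ at which~$t$ or $1-t$ is not a unit.

\section{Auxiliary Material}

The statements of this section are essentially known. We give the proofs, since we need the estimates to be uniform in the degree of the point.

\subsection{Ramified Coverings}

The first lemma is the ramified form of the Chevalley-Weil theorem; compare \cite[Theorem~5.1.6]{Vo87}.

\begin{lemma}
\label{lcw}
Let $f:\YY\to\XX$ be a finite morphism of curves. Then
$$
\Delta_\YY(y)\ge\Delta_\XX\bigl(f(y)\bigr)-O(1)\qquad\bigl(y\in\YY(\barq)\bigr).
$$
If~$f$ is \'etale, then $\Delta_\YY(y)=\Delta_\XX\bigl(f(y)\bigr)+O(1)$.
\end{lemma}

\begin{proof}
Let~$R$ be the ramification divisor and~$k$ a field of definition of~$f$. Put $x=f(y)$, $\K=k(x)$ and $\LL=k(y)$. Since $K_\YY=f^*K_\XX+R$, both assertions follow from
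\begin{equation}
\label{eram}
0\le\partial(\LL)-\partial(\K)\le\h_R(y)+O(1).
\end{equation}
Only the upper bound needs proof, and we may assume that~$y$ is not in the support of~$R$.

Choose~$N$ such that~$f$ extends to a finite flat morphism of smooth projective curves over $\OO_k[1/N]$, whose ramification divisor is the closure of~$R$. We have $[\LL:\K]\le\deg f$. By~\eqref{edehen}, the places above a prime $p\mid N$ contribute at most $\log p+\log\deg f$ to the sum in~\eqref{edif}.

Let $w\nmid N$ be a place of~$\LL$ above the place~$v$ of~$\K$. Let $\OO\subset\OO'$ be the rings of integers of the completed maximal unramified extensions of~$\K_v$ and~$\LL_w$. Over~$\OO$, the completed local rings of the two curves at the reductions of~$x$ and~$y$ are $\OO[[s]]$ and $\OO[[u]]$, and~$f$ is given by $s=g(u)$. The element $\eta=u(y)\in\OO'$ generates the fraction field of~$\OO'$ over that of~$\OO$. By the Weierstrass preparation theorem, $g(u)-s(x)$ is a unit times a monic polynomial $G(u)\in\OO[u]$, and $G(\eta)=0$. The minimal polynomial of~$\eta$ divides~$G$, so the different divides $G'(\eta)$. Hence $\ord_w(\gerd)\le\ord_wg'(\eta)$.

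Since~$g'$ is a local equation of~$R$, the last number is the intersection multiplicity of~$y$ and~$R$ at~$w$. The sum of these multiplicities, with the weights $\ell(w)$, is at most $\h_R(y)+O(1)$. This proves~\eqref{eram}.
\end{proof}

\subsection{Belyi Maps}

The next argument is that of Elkies~\cite{El91} and van Frankenhuysen~\cite{vF02}.

\begin{lemma}
\label{lbelyi}
For every pair $(\XX,D)$ there is a finite morphism $\phi:\XX\to\PP^1$ such that the set $S=\phi^{-1}\{0,1,\infty\}$ contains~$D$ and
$$
\Delta\bigl(\phi(x)\bigr)\ge\Delta_{\XX,D}(x)-O(1)\qquad\bigl(x\in\XX(\barq)\smallsetminus S\bigr).
$$
\end{lemma}

\begin{proof}
Belyi's theorem~\cite{Be79} provides~$\phi$ unramified outside $\{0,1,\infty\}$ and sending~$D$ into this set. View~$S$ as a reduced divisor. Then $K_\XX+S$ is the pull-back of $K_{\PP^1}+(0)+(1)+(\infty)$, a class of degree~$1$. So $t=\phi(x)$ satisfies $\h(t)=\h_{K_\XX+S}(x)+O(1)$.

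Outside finitely many primes, $x$ meets~$S$ exactly where~$t$ meets $\{0,1,\infty\}$. By~\eqref{emono} and~\eqref{econd},
$$
\partial(t)+\cond(t)\le\partial(x)+\cond_S(x)+O(1)\le\partial(x)+\cond_D(x)+\h_{S-D}(x)+O(1).
$$
Subtracting this from the formula for $\h(t)$ gives the result.
\end{proof}

\subsection{Unramified Correspondences}

The construction below follows the method of Bogomolov and Tschinkel~\cite{BT02,BT05}.

\begin{proposition}
\label{pover}
Every hyperelliptic curve~$\CC$ lies over~$\FF$.
\end{proposition}

\begin{proof}
A \textsl{weight} on a curve~$\XX$ is a function~$m$ from $\XX(\barq)$ to the positive integers, equal to~$1$ at almost all points. Say that~$\CC$ \textsl{lies over} $(\XX,m)$ if there are a connected finite \'etale covering $\YY\to\CC$ and a finite morphism $f:\YY\to\XX$ such that $m(f(y))$ divides the ramification index $e_y(f)$ for every~$y$. This property is preserved by three operations.

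\begin{itemize}
\item
We may replace~$m$ by any weight dividing it.

\item
We may \textsl{push forward} along a finite morphism $g:\XX\to\XX'$ to any weight~$m'$ such that $m'(g(x))$ divides $e_x(g)m(x)$ for all~$x$.

\item
We may \textsl{pull back} along a finite morphism $g:\XX'\to\XX$, provided that $e_{x'}(g)$ divides $m(g(x'))$ for all~$x'$. The new weight is $m(g(x'))/e_{x'}(g)$.
\end{itemize}

The first two are clear. For the third, take a component of the normalization of $\YY\times_\XX\XX'$. Locally the fibre product is $u^{ab}=z^a$, where~$u$ and~$z$ are parameters on~$\YY$ and~$\XX'$. Its branches $z=\zeta u^b$ are \'etale over~$\YY$ and have index~$b$ over~$\XX'$.

The curve~$\CC$ lies over the line with five points of weight~$2$. Pull back to the double covering~$E$ branched at four of them, and take a point above the fifth as the origin of this elliptic curve. The origin has weight~$2$. Pulling back along multiplication by~$3$, we obtain weight~$2$ on all of $E[3]$. Now push forward to $E/\{\pm1\}=\PP^1$. The non-zero points of $E[3]$ give four points of weight~$2$, and the origin gives a point of weight~$4$.

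Pull back to the double covering~$E'$ branched at the four points of weight~$2$, and take a point above the point of weight~$4$ as its origin. Pulling back along multiplication by~$2$, we obtain weight~$4$ on $E'[2]$. Pushing forward to $E'/\{\pm1\}$, we obtain four points of weight~$8$.

Place three of these at $0,1,\infty$. The function $(X/Z)^8$ on~$\FF$ has index~$8$ above these points and is unramified elsewhere. So we may pull back to~$\FF$.
\end{proof}

\section{Weighted Discriminants}
\label{sweight}

Instead of working on Fermat curves of growing degree, we stay on the line and record the ramification that the extraction of roots would produce.

A \textsl{signature} is a triple $\ue=(e_0,e_1,e_\infty)$ of even positive integers. We put
$$
\chi(\ue)=1-\frac1{e_0}-\frac1{e_1}-\frac1{e_\infty},
$$
so that $|\chi(\ue)|\le1$. Let~$\K$ be a number field and $t\in\K\smallsetminus\{0,1\}$. The \textsl{contact orders} of~$t$ at a finite place~$v$ are
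$$
m_{0,v}=\max\{\ord_vt,0\},\qquad m_{1,v}=\max\{\ord_v(1-t),0\},\qquad m_{\infty,v}=\max\{-\ord_vt,0\}.
$$
At most one of them is positive. If $m_{i,v}>0$, put $\rho_v=e_i/\gcd(e_i,m_{i,v})$. If all three vanish, put $\rho_v=1$. Define
$$
\partial_\ue(t,\K)=\partial(\K)+\sum_{v\text{ odd}}\Bigl(1-\frac1{\rho_v}\Bigr)\ell(v),\qquad
\Delta_\ue(t,\K)=\chi(\ue)\h(t)-\partial_\ue(t,\K).
$$
The substitutions $t\mapsto1/t$ and $t\mapsto1-t$ permute the contact orders, whence
\begin{equation}
\label{esym}
\partial_{(e_0,e_1,e_\infty)}(t,\K)=\partial_{(e_\infty,e_1,e_0)}(1/t,\K)=\partial_{(e_1,e_0,e_\infty)}(1-t,\K).
\end{equation}
We study three further operations: raising the signature, extending the field, and applying a quadratic map.

\begin{lemma}
\label{lraise}
Assume that $e_i\mid e_i'$ for $i=0,1,\infty$. Then $\Delta_{\ue'}(t,\K)\ge\Delta_\ue(t,\K)-\frac12\log2$.
\end{lemma}

\begin{proof}
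Let~$v$ be an odd place with $m=m_{i,v}>0$. When~$\ue$ is replaced by~$\ue'$, the coefficient of $\ell(v)$ increases by
$$
\frac{\gcd(e_i,m)}{e_i}-\frac{\gcd(e_i',m)}{e_i'}\le\gcd(e_i,m)\Bigl(\frac1{e_i}-\frac1{e_i'}\Bigr)\le m\Bigl(\frac1{e_i}-\frac1{e_i'}\Bigr).
$$
By~\eqref{ehei}, the sum $\sum_vm_{i,v}\ell(v)$ is at most $\h(t)$ for $i=0,\infty$, and at most $\h(t)+\log2$ for $i=1$. Therefore
$$
\partial_{\ue'}(t,\K)-\partial_\ue(t,\K)\le\bigl(\chi(\ue')-\chi(\ue)\bigr)\h(t)+\tfrac12\log2,
$$
which is the assertion.
\end{proof}

The next lemma plays the role of the Chevalley-Weil theorem in our tower. Its constant depends neither on the field nor on the signature.

\begin{lemma}
\label{lquad}
Let $\alpha\in\K^\times$ and $\LL=\K(\sqrt\alpha)$. Assume that~$\rho_v$ is even at every odd place~$v$ where $\ord_v\alpha$ is odd. Then
$$
\partial_\ue(t,\LL)\le\partial_\ue(t,\K)+\tfrac32\log2.
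$$
\end{lemma}

\begin{proof}
We may assume that $[\LL:\K]=2$. Using~\eqref{edif}, we compute the contribution of each place~$v$ of~$\K$ to $\partial_\ue(t,\LL)-\partial_\ue(t,\K)$.

If~$v$ is unramified in~$\LL$, then the places $w\mid v$ have the same contact orders as~$v$, and $\sum_{w\mid v}\ell(w)=\ell(v)$. The contribution is~$0$.

If~$v$ is odd and ramified, then $\ord_v\alpha$ is odd, so~$\rho_v$ is even. At the unique place $w\mid v$ the contact order doubles. Hence $\rho_w=\rho_v/2$, while $\ell(w)=\ell(v)/2$ and $\ord_w(\gerd)=1$. The contribution is
$$
\frac{\ell(v)}2+\Bigl(1-\frac2{\rho_v}\Bigr)\frac{\ell(v)}2-\Bigl(1-\frac1{\rho_v}\Bigr)\ell(v)=0.
$$

Finally, if $v\mid2$ is ramified, then~\eqref{edehen} gives $\ord_w(\gerd)\le1+2\,\ord_v2\le3\,\ord_v2$. Together these places contribute at most $\frac32\sum_{v\mid2}\ord_v(2)\,\ell(v)=\frac32\log2$.
\end{proof}

From now on we put
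$$
\beta(z)=4z(1-z)=1-(1-2z)^2.
$$

\begin{lemma}
\label{lfold}
Let $z\in\K\smallsetminus\{0,1,1/2\}$, and let $a,b$ be even positive integers. Then
$$
\partial_{(a,2,2b)}\bigl(\beta(z),\K\bigr)=\partial_{(a,a,b)}(z,\K),\qquad\bigl|\h(\beta(z))-2\h(z)\bigr|\le3\log2.
$$
\end{lemma}

\begin{proof}
We check that~$\rho_v$ is the same on both sides at every odd place~$v$. If~$z$ has contact order $m>0$ with~$0$ or with~$1$, then $\beta(z)$ has contact order~$m$ with~$0$, and both values are $a/\gcd(a,m)$. If~$z$ has contact order $m>0$ with~$\infty$, then $\beta(z)$ has contact order $2m$ with~$\infty$, and both values are $b/\gcd(b,m)$. In the remaining case $\beta(z)$ is a unit and $1-\beta(z)$ is a square, so both values are~$1$.

The quadratic forms $4X(Z-X)$ and $Z^2$ give $\h(\beta(z))\le2\h(z)+\log8$. Conversely, put $y=1-2z$. Then $\h(z)=\h(1-y:2)\le\h(y)+\log2$ and $2\h(y)=\h(1-\beta(z))\le\h(\beta(z))+\log2$. Hence $2\h(z)\le\h(\beta(z))+3\log2$.
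\end{proof}

\section{A Tower of Landen Transformations}
\label{stower}

This section contains the main construction. The correspondence $\beta(t)\beta(1/t')=1$ is a form of the classical Landen transformation. It allows us to halve two entries of a signature and double the third, with a bounded change in the height and a bounded loss in the excess.

\begin{proposition}
\label{planden}
Let $a,b$ be even positive integers with $4b\mid a$, and let $t\in\K\smallsetminus\{0,1,1/2\}$. Then there exist an extension $\K'/\K$ of degree at most~$2$ and $t'\in\K'\smallsetminus\{0,1\}$ such that
$$
\Delta_{(a/2,a/2,2b)}(t',\K')\ge\Delta_{(a,a,b)}(t,\K)-5\log2,\qquad|\h(t')-\h(t)|\le3\log2.
$$
\end{proposition}

\begin{proof}
Put $s=1/\beta(t)$, so that $s\ne0,1$. Choose~$z$ with $\beta(z)=s$. Then $z\ne0,1,1/2$. Put $t'=1/z$ and $\K'=\K(z)=\K(\sqrt{1-s})$. By Lemma~\ref{lfold}, both $2\h(t)$ and $2\h(t')$ are within $3\log2$ of $\h(s)$. This proves the height estimate.

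Consider~$s$ with the signature $(2b,2,a)$. If $\ord_v(1-s)$ is odd, then~$s$ has odd contact order with~$1$ or with~$\infty$, and $\rho_v$ equals~$2$ or~$a$. So Lemma~\ref{lquad} applies with $\alpha=1-s$. Together with~\eqref{esym} and Lemma~\ref{lfold}, it gives
\begin{align*}
\partial_{(a/2,2b,2b)}(t',\K')&=\partial_{(2b,2b,a/2)}(z,\K')=\partial_{(2b,2,a)}(s,\K')\\
&\le\partial_{(2b,2,a)}(s,\K)+\tfrac32\log2\\
&=\partial_{(a,2,2b)}\bigl(\beta(t),\K\bigr)+\tfrac32\log2=\partial_{(a,a,b)}(t,\K)+\tfrac32\log2.
\end{align*}
Since $\chi(a/2,2b,2b)=\chi(a,a,b)$, the height estimate now yields
$$
\Delta_{(a/2,2b,2b)}(t',\K')\ge\Delta_{(a,a,b)}(t,\K)-\tfrac92\log2.
$$
Finally, $2b$ divides $a/2$, and we raise the middle entry to $a/2$ by Lemma~\ref{lraise}.
\end{proof}

This proposition is useful only when the third entry is much smaller than the other two. One application of~$\beta$ produces such an entry, at the cost of doubling the height. We write $[r]$ for the signature $(2^r,2^r,2^r)$.

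\begin{proposition}
\label{proot}
Let $r\ge4$ be even, and let $t\in\K$ satisfy $\h(t)\ge3r$. Then there exist an extension $\K'/\K$ of degree at most $2^{r/2}$ and $t'\in\K'\smallsetminus\{0,1\}$ such that
$$
\Delta_{[r/2+1]}(t',\K')\ge\Delta_{[r]}(t,\K)-3r,\qquad|\h(t')-2\h(t)|\le2r.
$$
\end{proposition}

\begin{proof}
The height assumption implies $t\ne0,1,1/2$. Put
$$
n=2^r,\qquad\K_0=\K,\qquad t_0=\frac1{1-1/\beta(t)}.
$$
Lemma~\ref{lfold}, together with~\eqref{ehei} and~\eqref{esym}, gives
$$
\partial_{(n,2n,2)}(t_0,\K)=\partial_{(n,2,2n)}\bigl(\beta(t),\K\bigr)=\partial_{[r]}(t,\K),\qquad|\h(t_0)-2\h(t)|\le4\log2.
$$
Also $\chi(n,2n,2)=\frac12\chi(n,n,n)$ lies between~$0$ and $1/2$. Hence $\Delta_{(n,2n,2)}(t_0,\K)\ge\Delta_{[r]}(t,\K)-2\log2$. By Lemma~\ref{lraise},
$$
\Delta_{(2n,2n,2)}(t_0,\K_0)\ge\Delta_{[r]}(t,\K)-3\log2.
$$

Put $a_j=2^{r+1-j}$ and $b_j=2^{j+1}$. For $j=0,\ldots,r/2$ we construct $t_j\in\K_j$ with $[\K_j:\K]\le2^j$ and
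\begin{equation}
\label{eind}
\Delta_{(a_j,a_j,b_j)}(t_j,\K_j)\ge\Delta_{[r]}(t,\K)-(3+5j)\log2,\qquad|\h(t_j)-2\h(t)|\le(4+3j)\log2.
\end{equation}
The case $j=0$ is done. For $j\le r/2$ and $r\ge4$ we have
\begin{equation}
\label{enum}
(3+5j)\log2\le3r,\qquad(4+3j)\log2\le2r.
\end{equation}
Suppose that~$t_j$ has been constructed and $j<r/2$. Then $4b_j\mid a_j$. Moreover $\h(t_j)\ge4r$ by~\eqref{eind} and~\eqref{enum}, so $t_j\ne1/2$. Proposition~\ref{planden} now provides $t_{j+1}$ and $\K_{j+1}$.

For $j=r/2$ we have $a_j=b_j=2^{r/2+1}$, and the result follows from~\eqref{eind} and~\eqref{enum}.
\end{proof}

\paragraph{Proof of Theorem~\ref{tferm}}
Write $\lambda=2^s$ and put $r_i=2^{s-i}+2$ for $0\le i\le s$. Then $r_{i+1}=r_i/2+1$ and $r_s=3$. For $i<s$ the number~$r_i$ is even and $4\le r_i\le2\lambda/2^i$. In particular,
\begin{equation}
\label{esums}
\sum_{i<s}r_i\le4\lambda,\qquad\sum_{i<s}\frac{r_i}{2^i}\le3\lambda.
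\end{equation}

Start with $u_0=t$ and $\LL_0=\Q(t)$. By definition $\partial_{[r_0]}(t,\LL_0)\le\partial(t)+\cond(t)$, and $r_0=\lambda+2$. Hence
$$
\Delta_{[r_0]}(u_0,\LL_0)\ge\Delta(t)-2^{-\lambda}\h(t).
$$
Apply Proposition~\ref{proot} successively with $r=r_0,\ldots,r_{s-1}$, obtaining elements $u_i\in\LL_i$. At every stage~\eqref{esums} gives
$$
\bigl|2^{-i}\h(u_i)-\h(t)\bigr|\le\sum_{j<i}\frac{2r_j}{2^{j+1}}\le3\lambda.
$$
So $\h(u_i)\ge7\lambda\ge3r_i$ for $i<s$, and the next step is legitimate. The final element $u=u_s$ and the field $\LL=\LL_s$ satisfy
\begin{equation}
\label{efinal}
\Delta_{(8,8,8)}(u,\LL)\ge\Delta(t)-2^{-\lambda}\h(t)-12\lambda,\qquad|\h(u)-\lambda\h(t)|\le3\lambda^2,\qquad[\LL:\Q(t)]\le4^\lambda.
\end{equation}

Now put
$$
Q=\bigl(u^{1/8}:(1-u)^{1/8}:1\bigr)\in\FF(\barq).
$$
Then $\h(u)\le8\h(Q)\le\h(u)+\log2$. The field $\LL(Q)$ is obtained from~$\LL$ by six successive extractions of a square root. Each radicand~$\alpha$ satisfies $\alpha^{2^j}=u$ or $\alpha^{2^j}=1-u$ with $0\le j\le2$. If~$\alpha$ has odd order at a place~$v$ of the current field, then one of the contact orders of~$u$ at~$v$ is $2^j$ times an odd number. For the signature $(8,8,8)$ this gives $\rho_v=2^{3-j}$, which is even. Thus Lemma~\ref{lquad} applies six times, and
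$$
\partial(Q)\le\partial\bigl(\LL(Q)\bigr)\le\partial_{(8,8,8)}\bigl(u,\LL(Q)\bigr)\le\partial_{(8,8,8)}(u,\LL)+9\log2.
$$
Since $\chi(8,8,8)=5/8$, we obtain $\Delta_\FF(Q)\ge\Delta_{(8,8,8)}(u,\LL)-9\log2$. The three assertions now follow from~\eqref{efinal}, because $9\log2\le4\lambda$, $\log2\le\lambda^2$ and $[\LL(Q):\LL]\le4^3$. \qed

\section{The Transfer Theorem}
\label sproofs

We first prove a form of Theorem~\ref{ttrans} with a free parameter. All the remaining theorems of the introduction follow from it.

\begin{theorem}
\label{tmain}
Let~$\CC$ be a curve lying over~$\FF$, and let $(\XX,D)$ be a pair. There exists $c\ge1$ with the following property. For every $x\in\XX(\barq)\smallsetminus D$ and every $\lambda\ge2$ that is a power of~$2$, there is $P\in\CC(\barq)$ such that
\begin{gather}
\label{emain1}
\Delta_\CC(P)\ge\Delta_{\XX,D}(x)-c\bigl(2^{-\lambda}\h_\XX(x)+\lambda\bigr),\\
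\label{emain2}
c^{-1}\lambda\h_\XX(x)-c\lambda^2\le\h_\CC(P)\le c\lambda\h_\XX(x),\qquad\deg P\le c\,4^\lambda\deg x.
\end{gather}
\end{theorem}

\begin{proof}
Fix an \'etale covering $\pi:\YY\to\CC$ with a finite morphism $f:\YY\to\FF$. Fix~$\phi$ and~$S$ as in Lemma~\ref{lbelyi}. None of these depends on~$x$ or on~$\lambda$. For $x\notin S$ put $t=\phi(x)$. The ratio of $\h(t)+1$ to $\h_\XX(x)$ is bounded above and below by positive constants.

Suppose first that $x\in S$ or $\h(t)<10\lambda$. Then $\h_\XX(x)=O(\lambda)$ and $\Delta_{\XX,D}(x)\le\h_{K_\XX+D}(x)\le O(\lambda)$. In this case any one fixed point $P\in\CC(\barq)$ satisfies~\eqref{emain1} and~\eqref{emain2}, provided that~$c$ is large enough.

Otherwise, let $Q\in\FF(\barq)$ be the point given by Theorem~\ref{tferm}. Choose $y\in f^{-1}(Q)$ and put $P=\pi(y)$. Applying Lemma~\ref{lcw} to~$\pi$ and to~$f$, we find
$$
\Delta_\CC(P)=\Delta_\YY(y)+O(1)\ge\Delta_\FF(Q)-O(1)\ge\Delta(t)-2^{-\lambda}\h(t)-O(\lambda).
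$$
Lemma~\ref{lbelyi} now gives~\eqref{emain1}.

The functions $\h_\CC\circ\pi$ and $1+\h\circ f$ are ample heights on~$\YY$, so their ratio is bounded above and below by positive constants. Also $\deg P=O(\deg Q)$ and $\deg t=O(\deg x)$. Hence~\eqref{emain2} follows from the last two estimates of Theorem~\ref{tferm} and the inequality $\h(t)\ge10\lambda$.
\end{proof}

\paragraph{Proof of Theorem~\ref{ttrans}}
By Proposition~\ref{pover}, the curve~$\CC$ lies over~$\FF$ in all cases. Let~$\lambda$ be the power of~$2$ with $\log_2h\le\lambda<2\log_2h$. Then $2^{-\lambda}h\le1$ and $4^\lambda\le h^4$. For large~$h$ the term $c\lambda^2$ in~\eqref{emain2} is at most half of $c^{-1}\lambda h$. The result follows from Theorem~\ref{tmain}, after enlarging~$c$. \qed

\medskip

For Theorem~\ref{tlow} we need the following result of Stewart and Tijdeman \cite[Theorem~2]{ST86}.

\begin{theorem}
\label{tst}
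For every $\delta>0$ there are infinitely many triples of coprime positive integers $a+b=c$ such that, with $N=\mathrm{rad}(abc)$,
$$
\log c>\log N+(4-\delta)\frac{\sqrt{\log N}}{\log\log N}.
$$
\end{theorem}

\paragraph{Proof of Theorem~\ref{tlow}}
Take $\delta=1$ in Theorem~\ref{tst}, and put $t=a/c$ and $h=\h(t)=\log c$. If $\log N\le h/2$, then $\Delta(t)\ge h/2$. Otherwise $h/2<\log N<h$, and we use the inequality of the theorem. In both cases, for large~$h$,
\begin{equation}
\label{est}
\Delta(t)\ge2\frac{\sqrt h}{\log h}.
\end{equation}
Apply Theorem~\ref{ttrans} to the pair $(\PP^1,\{0,1,\infty\})$ and the point~$t$. For large~$h$ we obtain $P\in\CC(\barq)$ with $\Delta_\CC(P)\ge\sqrt h/\log h$.

The curve~$\CC$ has genus at least~$2$, since it lies over~$\FF$. So $K_\CC$ is ample, and $H=\h_{K_\CC}(P)$ has the order of magnitude of $h\log h$. In particular $H\to\infty$, and $\sqrt h/\log h$ has the order of magnitude of $H^{1/2}(\log H)^{-3/2}$. \qed

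\paragraph{Proof of Theorem~\ref{tequiv}}
In item~\ref{ieq}, statement~(c) contains both~(a) and~(b). Lemma~\ref{lbelyi} shows that~(b) implies~(c).

Assume~(a), and fix a pair $(\XX,D)$ and $\varepsilon>0$. Let~$c$ be the constant of Theorem~\ref{tmain}. Choose~$\lambda$ with $c\,2^{-\lambda}\le\varepsilon/2$, and put $\varepsilon'=\varepsilon/(2c\lambda)$. Given~$x$, take~$P$ as in Theorem~\ref{tmain}, and apply~\eqref{evojta} to it with~$\varepsilon'$ in place of~$\varepsilon$. We obtain
$$
\Delta_{\XX,D}(x)\le\Delta_\CC(P)+\frac\varepsilon2\h_\XX(x)+c\lambda
\le\varepsilon'\h_\CC(P)+\frac\varepsilon2\h_\XX(x)+O_\varepsilon(1)\le\varepsilon\h_\XX(x)+O_\varepsilon(1).
$$
This proves~(c). Since~$\lambda$ does not depend on~$x$, we have $\deg P=O_\varepsilon(\deg x)$. So the same argument proves the equivalence of the bounded degree versions.

For item~\ref{itheta}, let $\theta>\theta(\CC)$. Theorem~\ref{ttrans} gives
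$$
\Delta_{\XX,D}(x)\le O\bigl((h\log h)^\theta+\log h\bigr),\qquad h=\h_\XX(x).
$$
Hence $\theta(\XX,D)\le\theta(\CC)$ for every pair, and in particular $\theta_{abc}\le\theta(\CC)$. Lemma~\ref{lbelyi}, applied to~$\CC$ with the empty divisor, gives $\theta(\CC)\le\theta_{abc}$. Finally, $\theta_{abc}\ge1/2$ by~\eqref{est}. \qed

\end{document}
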